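\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calo}{{\cal O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Balanced multiples of a K\"ahler metric and\\
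roots of the Hilbert polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small
\hspace{0.15\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract:} Arezzo, Loi and Zuddas conjectured that a compact
K\"ahler manifold whose metric has infinitely many balanced multiples
is homogeneous. We show that for such a metric all multiples are
balanced, and all roots of the Hilbert polynomial are negative
rational numbers. It follows that the conjecture holds for a set of
polarizations of density one on every projective manifold whose
Riemann--Roch polynomial is not a product of linear factors over $\Q$.
The dimension and the Picard number are arbitrary. We do not prove the
conjecture in full.
\end{minipage}
}

\tableofcontents


\section{Introduction}


Let $X$ be a complex projective manifold, and let $L$ be a Hermitian
line bundle on $X$ whose curvature is a K\"ahler form $\omega$. The
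multiple $k\omega$ is called {\bf balanced} if the Bergman density of
$L^k$ is a constant function. The term is due to Donaldson \cite{do},
but the condition is older. Cahen, Gutt and Rawnsley \cite{cgr} based
their treatment of Berezin's quantization on the assumption that all
multiples of $\omega$ are balanced, and they called such quantizations
{\bf regular}.

The known compact examples are the flag manifolds with invariant
metrics (see \cite{al}). Arezzo, Loi and Zuddas \cite{alz} conjectured
that there are no others, and more strongly, that a balanced metric
with infinitely many balanced multiples is homogeneous. They proved
this for curves, and in three further cases:
\begin{itemize}
\item classes of K\"ahler--Einstein metrics of non-positive scalar
curvature (by a theorem of Hulin \cite{hu});
\item anticanonical classes of toric K\"ahler--Einstein manifolds of
dimension at most four;
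\item classes of the Arezzo--Pacard metrics on blow-ups of points.
\end{itemize}
These proofs start from some knowledge of the constant scalar
curvature metric in the given class. The conjecture is not a local
statement: the Burns--Simanca metric on the blow-up of $\C^2$ is
regular and not homogeneous \cite{cl}.

In this paper we find an obstruction which needs no knowledge of the
metric, and can be read off from the Chern numbers.

\begin{thm}\label{intro}
Assume that $\omega$ is balanced and has infinitely many balanced
multiples. Then $k\omega$ is balanced for every $k \geq 1$, and
$$
\chi(X,L^k) = \prod_{j=1}^{n}\Bigl(1+\frac{k}{\kappa_j}\Bigr),
\qquad n=\dim X,
$$
for some positive rational numbers $\kappa_1,\dots,\kappa_n$.
\end{thm}

A more precise version is Theorem~\ref{main}. The first assertion
reduces the conjecture to the classification of regular
quantizations. The second one is an arithmetic condition on $L$, and
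it rarely holds. Consider the Euler characteristic as a polynomial on
the N\'eron--Severi group. Unless this polynomial is a product of
linear factors over $\Q$, the condition fails for a set of ample
classes of density one, and the conjecture is true for all these
classes (Theorem~\ref{density}). This applies, for instance, whenever
the Picard number exceeds the dimension, and to every blow-up of a
submanifold of codimension at least three.

This falls short of the full conjecture. We leave open a sparse set of
classes, and the density theorem says nothing about manifolds whose
Riemann--Roch polynomial does split.

\bigskip

Here is the idea of the proof. A balanced metric defines a function
$\psi:X \times X \to [0,1]$, the squared norm of the normalized
Bergman kernel. If $k\omega$ is also balanced and $k$ is large, the
reproducing property of the kernel gives
$$
\int_X \psi(x,y)^k\,d\mu(x) = \frac{1}{\chi(X,L^k)},
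$$
where $\mu$ is the normalized volume. The line bundle $L^k$ exists
only for integral $k$. However, the left-hand side makes sense for
complex $k$, and so does the right-hand side, which depends only on
the cohomology class $k[\omega]$. We show that the identity persists
along the whole complex line spanned by this class. The left-hand side
then becomes the Archimedean zeta function of a divisor in $X$. Its
poles are negative and rational by resolution of singularities, and
they are the roots of the Hilbert polynomial.

The step that needs care is the passage to complex $k$. The set of
balanced multiples could a priori be arbitrarily sparse, so uniqueness
theorems of Carlson or M\"untz type do not apply. We use instead the
fact that volumes of sublevel sets of an analytic function cannot
oscillate.

\bigskip

Section 2 contains three computations which illustrate the
obstruction; they are not used in the proofs. In Section 3 we give the
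definitions and the precise statements. The passage to complex
exponents is carried out in Section 4, and the theorems are proved in
Section 5. Section 6 compares the results with known facts and
describes what remains open.


\section{Three examples}\label{ex}


\subsection{Flag manifolds.}
Let $X=G/P$, and let $L$ be the ample bundle with highest weight
$\lambda$. By the Weyl dimension formula,
$$
\chi(X,L^k)=\prod_\alpha
\Bigl(1+k\,\frac{\langle\lambda,\alpha^\vee\rangle}
{\langle\rho,\alpha^\vee\rangle}\Bigr).
$$
Here $\rho$ is the half-sum of the positive roots, and $\alpha$ runs
over the positive roots not orthogonal to $\lambda$. Thus
Theorem~\ref{intro} says that a formula of this shape follows from the
metric assumption alone, with no group in sight.

\subsection{Ruled threefolds.}
Let $E$ be a bundle of rank two on $\PP^2$, put $\Delta=4c_2-c_1^2$,
and let $X=\PP(E)$. Let $L$ be the line bundle with direct image
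$\Sym^bE\otimes\calo(a)$. Riemann--Roch gives
$$
\chi(X,L)=\frac{v}{2}\Bigl(u^2-\frac{\Delta}{12}\,v^2
+\frac{\Delta-3}{12}\Bigr),
\qquad u=a+\frac{bc_1+3}{2},\quad v=b+1.
$$
The quadratic factor is irreducible unless $\Delta=0$ or $\Delta=3$.
These two values are the discriminants of the two homogeneous
examples, $\PP^1\times\PP^2$ and the manifold of flags in $\C^3$.

\subsection{Ruled surfaces.}\label{hirz}
Rationality of the roots does not imply homogeneity. On the Hirzebruch
surface $F_d$, $d\geq1$, an ample bundle $L$ is given by two positive
integers $a$ and $b$. The fiberwise $\C^*$-action on $H^0(L^k)$ has
weights $m=0,\dots,kb$ with multiplicities $ka+dm+1$. Hence
$$
\chi(F_d,L^k)=(kb+1)\bigl(k(a+db/2)+1\bigr),
$$
and both roots are rational. Here the equivariant part of
Theorem~\ref{main} applies. It requires that $\chi(F_d,L^k)$ divide
$$
\sum_{m=0}^{kb}\Bigl(m-\frac{kb}{2}\Bigr)(ka+dm+1)
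=\frac{d}{12}\,kb\,(kb+1)(kb+2).
$$
This forces $2a+db=b$, which is impossible.


\section{Statement of the results.}


\subsection{Balanced multiples.}
Throughout, $X$ is a connected complex projective manifold of
dimension $n\geq1$, and $L$ is a holomorphic line bundle with a smooth
Hermitian metric $h$ whose curvature $\omega$ is a K\"ahler form. Let
$\mu$ be the probability measure proportional to $\omega^n$. We write
$\langle\cdot,\cdot\rangle$ for the pointwise Hermitian product on any
power of $L$, linear in the first argument, and put
$$
(s,s')=\int_X\langle s,s'\rangle\,d\mu,\qquad s,s'\in H^0(X,L^k).
$$
Let $P\in\Q[t]$ be the Hilbert polynomial, $P(k)=\chi(X,L^k)$. The
Bergman density is $\varepsilon_k=\sum_j|s_j|^2$, where $\{s_j\}$ is
an orthonormal basis of $H^0(X,L^k)$.

\begin{defn}
By $B(h)$ we denote the set of integers $k\geq1$ such that
$\varepsilon_k$ is a non-zero constant. The metric $h$ is
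{\em balanced} if $1\in B(h)$, and {\em regular} if $B(h)$ contains
all positive integers.
\end{defn}

For $k\in B(h)$, integration gives $\varepsilon_k=h^0(X,L^k)$. If $h$
is balanced, then $L$ has no base points. For each $y\in X$, the
sections of $L$ vanishing at $y$ then form a hyperplane in $H^0(X,L)$.
Its orthogonal line defines a divisor $D_y\in|L|$, the {\em polar
divisor} of $y$.

\begin{thm}\label{main}
Assume that $h$ is balanced and that $B(h)$ is infinite.
\begin{enumerate}
\item The metric $h$ is regular. For every $k\geq1$ we have
$h^0(X,L^k)=P(k)$, and the map $\Sym^kH^0(X,L)\to H^0(X,L^k)$ is
surjective.
\item There are rational numbers $0<\kappa_1\leq\dots\leq\kappa_n$
such that
$$
P(t)=\prod_{j=1}^n(1+t/\kappa_j).
$$
For every $y\in X$, the log canonical threshold $\lct(X,D_y)$ is equal
to $\kappa_1$.
\item Let $\C^*$ act on the pair $(X,L)$, and let $w_j(k)$ be the sum
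of the $j$-th powers of its weights on $H^0(X,L^k)$. Then for each
$j\geq0$ there is a polynomial $q_j$ of degree at most $j$ such that
$w_j(k)=P(k)\,q_j(k)$ for all $k\geq1$.
\end{enumerate}
\end{thm}

In (iii), no compatibility of the action with the metric is required.

\begin{cor}\label{ineq}
Under the assumptions of Theorem~\ref{main},
$$
\bigl(c_1(X)\cdot L^{n-1}\bigr)^n\;\geq\;2^n\,n!\,\bigl(L^n\bigr)^{n-1}.
$$
\end{cor}

The constant is sharp in every dimension: equality holds for
$(\PP^1)^n$, and for all complete flag manifolds, with the
anticanonical polarization.

\subsection{Varying the polarization.}
Let $N^1(X)\cong\Z^r$ be the group of line bundles modulo numerical
equivalence, with a fixed norm on $N^1(X)\otimes\R$. By Riemann--Roch,
the Euler characteristic is a polynomial function $P_X$ on $N^1(X)$.
It has rational coefficients, and its top homogeneous part is
$\lambda\mapsto\lambda^n/n!$.

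\begin{defn}
The manifold $X$ is called {\em split} if $P_X$ is a product of
polynomials of degree one with rational coefficients.
\end{defn}

\begin{defn}
An ample class $\lambda\in N^1(X)$ is called {\em exceptional} if some
positive rational multiple of $\lambda$ is the class of a line bundle
carrying a balanced metric $h$ with $B(h)$ infinite.
\end{defn}

Thus on the ray of a non-exceptional class, every balanced metric has
only finitely many balanced multiples, and the conjecture of
\cite{alz} holds there.

\begin{thm}\label{density}
If $X$ is not split, then the number of exceptional classes of norm at
most $T$ is $O(T^{r-1/2}\log T)$. In particular, the non-exceptional
classes have density one among the ample classes.
\end{thm}

The assumption is easy to check in practice.

\begin{prop}\label{nonsplit}
The manifold $X$ is not split in each of the following cases.
\begin{enumerate}
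\item The Picard number $r$ is greater than $n$.
\item $X$ is the blow-up of a projective manifold along a non-empty
connected submanifold of codimension $c\geq3$.
\item There is a morphism $f:X\to Y$ with $Rf_*\calo_X=\calo_Y$, where
$Y$ is a non-split projective manifold of positive dimension.
\end{enumerate}
\end{prop}

By (iii), the property of being non-split is inherited by all smooth
blow-ups and all projective bundles.


\section{Coherent states and complex exponents.}


\subsection{Coherent states.}
The material of this subsection is standard (see \cite{cgr}). Let
$$
K_k(x,y)=\sum_j s_j(x)\otimes\overline{s_j(y)}
$$
be the Bergman kernel of $L^k$. It is a holomorphic section of
$L^k\boxtimes\overline{L}^k$ on $X\times\overline{X}$. Using $h$, we
regard $K_k(x,y)$ as a linear map $L_y^k\to L_x^k$. On the diagonal it
is multiplication by $\varepsilon_k$.

Assume that $h$ is balanced, and put $K=K_1/h^0(X,L)$. For a point
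$y\in X$ choose a unit vector $e\in L_y$, and set
$$
e_y=K(\cdot,y)\,e\in H^0(X,L),\qquad \psi_y=|e_y|^2 .
$$
Then $e_y(y)=e$, and the divisor of $e_y$ is $D_y$. By the
Cauchy--Schwarz inequality, $0\leq\psi_y\leq1$. Since $\varepsilon_1$
is constant, $h$ is a constant multiple of the pullback of a
Fubini--Study metric. In particular $h$, $\mu$ and $\psi_y$ are real
analytic.

\begin{lemma}\label{repr}
For $l\in B(h)$ and $\tau\in H^0(X,L^l)$ we have
$$
\langle\tau(y),e^l\rangle=h^0(X,L^l)\cdot(\tau,e_y^l).
$$
\end{lemma}

\begin{proof}
The holomorphic sections $K_l$ and $h^0(X,L^l)K^l$ agree on the
diagonal. The diagonal is a totally real submanifold of maximal
dimension in the connected manifold $X\times\overline{X}$, so they
agree everywhere. The claim is now the reproducing property of $K_l$.
\end{proof}

\subsection{An interpolation lemma.}
We use two results of real analytic geometry.
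\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item If $S\subset\R\times\R^m$ is a bounded subanalytic set, then the
Lebesgue measure of the fiber $S_a\subset\R^m$ is a function of
$a\in\R$ definable in the structure $\R_{\rm an,exp}$
(Comte, Lion and Rolin \cite{clr}).
\item The structure $\R_{\rm an,exp}$ is o-minimal (van den Dries and
Miller \cite{dm}). In particular, for a definable function $E$ and a
point $r_0$, there is $\delta>0$ such that on $(r_0,r_0+\delta)$ the
function $E$ is positive, or negative, or identically zero.
\end{enumerate}

\begin{lemma}\label{interp}
Let $\psi:X\to[0,1]$ and $\phi:X\to\C$ be real analytic functions, and
let $\mu$ be a measure with real analytic density. Put
$$
Z(t)=\int_X\phi\,\psi^t\,d\mu,\qquad\Re t>0,
$$
where $0^t=0$. Let $R$ be a rational function vanishing at infinity.
If $Z(t)=R(t)$ for an unbounded set of positive real numbers $t$, then
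$Z(t)=R(t)$ whenever $\Re t>0$.
\end{lemma}

\begin{proof}
For $r\geq0$ put
$$
V(r)=\int_{\{\psi>e^{-r}\}}\phi\,d\mu.
$$
This function is bounded, and by Fubini's theorem
$$
\frac{Z(t)}{t}=\int_0^\infty e^{-tr}V(r)\,dr.
$$
By the partial fraction expansion, $R(t)/t$ is for large $t$ the
Laplace transform of a finite sum $W(r)$ of terms $a\,r^me^{br}$ with
$a,b\in\C$. Let $E$ be the real or the imaginary part of $V-W$. Then
$|E(r)|\leq Ce^{cr}$ for some constants $C,c>0$, and
\begin{equation}\label{vanish}
\int_0^\infty e^{-tr}E(r)\,dr=0
\end{equation}
for an unbounded set of positive $t$.

We claim that $E$ is definable in $\R_{\rm an,exp}$ on every bounded
interval. The function $W$ is entire, so it is enough to consider $V$.
Cut $X$ into finitely many disjoint subanalytic pieces, each
relatively compact in a coordinate chart. In such a chart,
$\phi\,d\mu$ is an analytic function times the Lebesgue measure. Let
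$g$ be the real or the imaginary part of this function, taken with
either sign. The integral of $\max(g,0)$ over the part of the piece
where $\psi>a$ is the volume of the set
$$
\{(x,u)\mid x\text{ lies in the piece},\ \psi(x)>a,\ 0<u<g(x)\}.
$$
By (A), this volume is a definable function of $a\in[0,1]$. Summing
with signs and substituting $a=e^{-r}$, we obtain the claim.

Suppose that $E$ does not vanish almost everywhere. Let $r_0\geq0$ be
the largest number such that $E=0$ almost everywhere on $[0,r_0]$. By
(B) and the choice of $r_0$, the function $E$ has a constant non-zero
sign on some interval $(r_0,r_0+\delta)$. We may assume that it is
positive there. Put $c_0=\int_{r_0}^{r_0+\delta/2}E(r)\,dr>0$. For
$t>c+1$ we get
$$
\int_0^\infty e^{-tr}E(r)\,dr\;\geq\;
c_0\,e^{-t(r_0+\delta/2)}-C\,e^{-(t-c)(r_0+\delta)}.
$$
The right-hand side is positive for all large $t$, which contradicts
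\eqref{vanish}.

Hence $V=W$ almost everywhere, and $Z(t)=R(t)$ for all large real $t$.
Since $Z$ is holomorphic for $\Re t>0$, the lemma follows.
\end{proof}

\subsection{The main identity.}
We can now remove the integrality of the exponent from
Lemma~\ref{repr}.

\begin{prop}\label{key}
Assume that $h$ is balanced and that $B(h)$ is infinite. Then for
every $y\in X$, every integer $k\geq0$ and every $s\in H^0(X,L^k)$,
\begin{equation}\label{ident}
\int_X\langle s,e_y^k\rangle\,\psi_y^t\,d\mu
=\frac{\langle s(y),e^k\rangle}{P(k+t)},\qquad\Re t>0.
\end{equation}
In particular,
\begin{equation}\label{zeta}
\int_X\psi_y^t\,d\mu=\frac{1}{P(t)},\qquad\Re t>0.
\end{equation}
\end{prop}

\begin{proof}
Let $l\in B(h)$ be so large that $l>k$ and $h^0(X,L^l)=P(l)$. Apply
Lemma~\ref{repr} to the section $\tau=s\,e_y^{l-k}$. This gives
\eqref{ident} for $t=l-k$. These values of $t$ are unbounded, and the
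right-hand side of \eqref{ident} is a rational function vanishing at
infinity. It remains to apply Lemma~\ref{interp} with
$\phi=\langle s,e_y^k\rangle$. Formula \eqref{zeta} is the case $k=0$,
$s=1$.
\end{proof}


\section{Poles, traces and the proof of the main theorems.}


In the first three subsections we keep the assumptions of
Theorem~\ref{main}.

\subsection{The roots.}
We begin with part (ii) of Theorem~\ref{main}. Since $\psi_y>0$ almost
everywhere, letting $t\to0$ in \eqref{zeta} gives $P(0)=1$.

The divisor $D_y$ is non-zero because $L$ is ample. Choose a log
resolution $\widetilde X\to X$ of the pair $(X,D_y)$. In suitable local
coordinates on $\widetilde X$ we have
$$
\psi_y=u\prod_i|z_i|^{2N_i},\qquad
d\mu=v\prod_i|z_i|^{2(A_i-1)}\,d{\rm vol},
$$
where $u$ and $v$ are smooth and positive, and $N_i\geq0$, $A_i\geq1$
are integers. We now repeat the argument of Atiyah \cite{at} and
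Bernstein--Gelfand \cite{bg}. By a partition of unity, the integral in
\eqref{zeta} is a finite sum of integrals
$$
\int\prod_i|z_i|^{2(N_it+A_i-1)}\;\theta(z,t)\,d{\rm vol},
$$
where $\theta$ is smooth and compactly supported in $z$, and entire in
$t$. Integrate by parts in the variables with $N_i>0$, using
$$
\partial_z\partial_{\bar z}|z|^{2a}=a^2|z|^{2(a-1)}.
$$
This extends each integral to a meromorphic function on $\C$ whose
poles have the form $t=-(A_i+m)/N_i$, with $N_i>0$ and $m\geq0$ an
integer.

By \eqref{zeta}, the sum of these extensions is $1/P(t)$. So every
complex root of $P$ is a negative rational number. As $P$ has degree
$n$ and $P(0)=1$, this gives the factorization.

The threshold $c=\lct(X,D_y)$ is the minimum of the ratios $A_i/N_i$
over all charts. The integral in \eqref{zeta} converges and is
holomorphic for $\Re t>-c$. It diverges at $t=-c$, so by monotone
convergence it tends to $+\infty$ as the real number $t$ decreases to
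$-c$. Hence $-c$ is the largest root of $P$, that is, $c=\kappa_1$.
This proves (ii).

\begin{proof}[Proof of Corollary~\ref{ineq}]
By Riemann--Roch,
$$
P(t)=\frac{L^n}{n!}\,t^n
+\frac{c_1(X)\cdot L^{n-1}}{2\,(n-1)!}\,t^{n-1}+\dots
$$
Comparing this with the factorization, we find
$$
\prod_j\kappa_j=\frac{n!}{L^n},\qquad
\frac1n\sum_j\kappa_j=\frac{c_1(X)\cdot L^{n-1}}{2\,L^n}.
$$
The claim is the inequality between the arithmetic and the geometric
mean of the positive numbers $\kappa_j$.
\end{proof}

\subsection{Regularity.}
Fix $k\geq1$. By (ii) we have $P(k)>0$. Letting $t\to0$ in
\eqref{ident}, we get by dominated convergence
\begin{equation}\label{allk}
\langle s(y),e^k\rangle=P(k)\cdot(s,e_y^k),\qquad s\in H^0(X,L^k).
\end{equation}
The number $\varepsilon_k(y)$ is the squared norm of the linear
functional on the left. Therefore, by \eqref{zeta},
$$
\varepsilon_k(y)=P(k)^2\int_X\psi_y^k\,d\mu=P(k).
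$$
So $k\in B(h)$ and $h^0(X,L^k)=P(k)$. Moreover, by \eqref{allk}, a
section orthogonal to all the powers $e_y^k$ vanishes identically.
Thus these powers span $H^0(X,L^k)$. This proves (i).

\subsection{Traces.}
Let $g$ be an automorphism of the pair $(X,L)$, and put
$$
a_g(y)=\langle(g\,e_y)(y),e\rangle.
$$
This is a smooth function of $y$ which does not depend on the choice
of the unit vector $e$. By \eqref{allk}, for an orthonormal basis
$\{s_j\}$ of $H^0(X,L^k)$ we have
$$
P(k)\,e_y^k=\sum_j\langle e^k,s_j(y)\rangle\,s_j.
$$
Apply $g$ to both sides, evaluate at $y$ and take the product with
$e^k$. Since $g(e_y^k)=(g\,e_y)^k$, we obtain
$$
P(k)\,a_g(y)^k=\sum_j\langle(g\,s_j)(y),s_j(y)\rangle.
$$
Integration over $y$ gives
\begin{equation}\label{trace}
\tr\bigl(g\mid H^0(X,L^k)\bigr)=P(k)\int_X a_g^k\,d\mu.
\end{equation}

Now let $g$ be the action of $\exp(u)\in\C^*$, and differentiate
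\eqref{trace} $j$ times with respect to $u$ at $u=0$. On the left we
get $w_j(k)$. On the right, $a_g=1$ at $u=0$, so the $j$-th derivative
of $a_g^k$ is a polynomial in $k$ of degree at most $j$, whose
coefficients are smooth functions on $X$. Its integral is the required
polynomial $q_j$. This proves (iii) and completes the proof of
Theorem~\ref{main}, hence also of Theorem~\ref{intro}. \qed

\subsection{Counting exceptional classes.}
We need the quantitative form of Hilbert's irreducibility theorem, due
to Cohen \cite{co} (see also \cite[Chapters 9 and 13]{se}). Let
$F\in\Q[s,\lambda_1,\dots,\lambda_r]$ be irreducible and of degree at
least two in $s$. Then the number of points $\lambda\in\Z^r$ of norm
at most $T$ such that $F(s,\lambda)$ has a rational root $s$ is
$O(T^{r-1/2}\log T)$.

\begin{proof}[Proof of Theorem~\ref{density}]
If $\lambda$ is exceptional, then by Theorem~\ref{main}~(ii) all roots
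of the polynomial $t\mapsto P_X(t\lambda)$ are rational, and
$P_X(0)=1$. We may assume that there is at least one exceptional
class, so that $P_X(0)=1$.

Since $X$ is not split, $P_X$ has a factor $Q$ which is irreducible
over $\Q$ and has degree $d\geq2$. Consider its homogenization
$$
F(s,\lambda)=s^d\,Q(\lambda/s).
$$
It is irreducible over $\Q$, and it has degree $d$ in $s$ because
$Q(0)\neq0$.

Let $\lambda$ be an exceptional class. The top homogeneous part of $Q$
divides the form $\lambda^n$, which does not vanish on ample classes.
Hence $t\mapsto Q(t\lambda)$ has degree $d$. It divides
$P_X(t\lambda)$, so it has a non-zero rational root $t_0$. Then
$1/t_0$ is a rational root of $F(s,\lambda)$, and Cohen's theorem
gives the required bound.

Finally, the ample cone is open and non-empty, so the number of ample
classes of norm at most $T$ grows like a positive multiple of $T^r$.
\end{proof}

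\begin{proof}[Proof of Proposition~\ref{nonsplit}]
Assume that $X$ is split. Taking top homogeneous parts, we get
$$
\lambda^n=\gamma_1(\lambda)\cdots\gamma_n(\lambda)
$$
for some rational linear forms $\gamma_j$ on $N^1(X)$.

(i) If $r>n$, then $n\geq2$, and there is a non-zero class $\nu$
annihilated by all the $\gamma_j$. For an ample class $A$, the number
$(A+t\nu)^n$ does not depend on $t$. Therefore
$A^{n-1}\cdot\nu=A^{n-2}\cdot\nu^2=0$. This contradicts the Hodge
index theorem.

(ii) Let $\pi:X\to Y$ be the blow-up, with center $C$ and exceptional
divisor $E$, and let $A$ be ample on $Y$. Then
$$
p(t)=(\pi^*A-tE)^n=A^n-\binom{n}{c}(A^{n-c}\cdot C)\,t^c+\dots
$$
is not constant. On the other hand, $p(t)=A^n\prod_j(1+b_jt)$ with
real numbers $b_j$. Since $c\geq3$, the first two elementary symmetric
functions of the $b_j$ vanish. Hence $\sum_jb_j^2=0$, and $p$ is
constant, a contradiction.

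(iii) By the projection formula, $P_Y=P_X\circ f^*$. So $P_Y$ is a
product of factors of degree at most one, and $Y$ is split, a
contradiction.
\end{proof}


\section{Postface}


We close with a few comments on earlier work and on the limits of the
method.

For a regular quantization and an integral exponent, the identity
\eqref{zeta} belongs to the calculus of coherent states of Berezin and
Cahen--Gutt--Rawnsley \cite{cgr}, and so does the trace formula
\eqref{trace}. The function $-\log\psi_y$ is Calabi's diastasis. On
non-compact manifolds, the abscissa of convergence of the integral in
\eqref{zeta} was studied by Mossa \cite{mo} under the name of
diastatic entropy, also in connection with balanced metrics. What we
add is the interpolation from an arbitrary infinite set of multiples,
and the use of all the poles of the continued integral.

The case $j=1$ of Theorem~\ref{main}~(iii) is not new. It is the
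vanishing of the obstruction to asymptotic Chow semistability found by
Mabuchi \cite{ma} and Futaki \cite{fu}. Only this case was needed in
Subsection~\ref{hirz}.

The location of the roots of Hilbert polynomials of Fano manifolds is
the subject of Golyshev's canonical strip hypothesis \cite{go}. There
one asks for bounds on the real parts. The condition of
Theorem~\ref{main}~(ii) is much more restrictive. Even the reality of
the roots excludes open cones of polarizations, as
Corollary~\ref{ineq} shows.

A related conjecture says that a compact K\"ahler--Einstein submanifold
of a projective space is homogeneous; for surfaces this was recently
proved by Caib\u{a}r and Loi \cite{cal}. Our argument does not touch
that problem, since it depends on having infinitely many balanced
multiples.

Finally, Theorem~\ref{main} reduces the conjecture of \cite{alz} to
regular quantizations whose Hilbert polynomial has only negative
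rational roots. On a non-split manifold such classes are sparse, but
we do not show that there are none. Split manifolds include all flag
manifolds, but also non-homogeneous ones such as the Hirzebruch
surfaces. To treat them in general, one needs more than the Hilbert
polynomial.


\end{document}
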